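\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Av}{\mathbb{M}_n}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\en}[1]{\big\|\,|#1|\,\big\|}
\newcommand{\qed}{\nopagebreak\hspace*{\fill}$\blacksquare$\par\medskip}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}.}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title{\textbf{Minimax rates and exact identification for the\\
Vasicek-type model driven by Hermite processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
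\maketitle

\begin{abstract}
Consider the equation $dX_t=a(b-X_t)dt+\sigma dZ_t$, where $Z$ is a Hermite process of
order $q\geq2$ and self-similarity parameter $H\in(\frac12,1)$. We show that the minimax
rate for estimating $a$ and $b$ from $n$ observations with mesh $\Delta$ is
$\sqrt n\,\Delta^{1-H}$. This holds for all $q\geq 2$ and all $H$, at low and at high
frequency, and without knowledge of $q$, $H$ or $\sigma$. For a fixed mesh, our estimators
are $\sqrt n$-consistent and asymptotically Gaussian in spite of the long memory. A
continuous record on any time interval, however short, determines all five parameters
exactly.
\end{abstract}

\section{Introduction}

This paper determines how accurately one can estimate the drift of the process
\begin{equation}\label{model}
X_0=0,\qquad dX_t=a(b-X_t)dt+\sigma\,dZ^{q,H}_t,\quad t\geq0,
\end{equation}
where $Z^{q,H}$ is a Hermite process of order $q\geq2$ and parameter $H\in(\frac12,1)$,
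and where $a>0$, $b\in\R$, $\sigma>0$.

Nourdin and Tran \cite{NT} proposed (\ref{model}) as a non-Gaussian model of volatility
with long memory. They take $q$ and $H$ as known, set $\sigma=1$, and observe $X$
continuously on $[0,T]$. For $q\geq2$, their main theorem states that the moment estimators
of $a$ and $b$ converge at the rates $T^{\frac2q(1-H)}$ and $T^{1-H}$, with non-Gaussian
limits. Both rates are slower than $\sqrt T$, and the first one deteriorates as $q$ grows.

The closest later work is that of \v Coupek, K\v r\'\i\v z and Maslowski \cite{CKM}. They
discovered that, for $q=2$, the drift can be estimated consistently on a \emph{fixed} time
interval. Their tool is the centered quadratic variation, which reconstructs the Rosenblatt
process \cite{TV}. Its error from $n$ observations is of order $n^{\frac12-H}$ when
$H<\frac34$ and $n^{H-1}$ when $H>\frac34$. They also estimate $H$, at the rate $n^{1-H}$.
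This approach is tied to $q=2$, since for $q\geq3$ the quadratic variation still produces a
Rosenblatt process, and not the driving noise \cite{CTV}. For general $q$, \v Coupek and
K\v r\'\i\v z \cite{CK} estimate $H$, $q$ and the noise intensity, but not the drift.
Asymptotically Gaussian estimators of $H$ and of the volatility are obtained in
\cite{AT,ALT} by keeping only a very sparse set of increments, at a corresponding cost in
the rate. We are not aware of any earlier lower bound on the rate for the drift when
$q\geq2$.

To state our results, write $\theta=(q,H,\sigma,a,b)$. We let $\theta$ range over
$\Theta=\{2,\dots,Q\}\times\Theta_0$, where $Q\geq 2$ and $\Theta_0$ is any compact box with
non-empty interior in $(\frac12,1)\times(0,\infty)^2\times\R$.

\begin{defi}
We observe $X_{i\Delta}$, $0\leq i\leq n$, where $\Delta=\Delta_n$ obeys one of the
following schemes:
\begin{itemize}
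\item[{\rm(LF)}] $\Delta_n$ stays in a compact subset of $(0,\infty)$;
\item[{\rm(HF)}] $\Delta_n\to0$ and $\inf_n n\Delta_n>0$.
\end{itemize}
With $T=n\Delta$, we set
\[
r_n=n^{-\frac12}\Delta^{H-1}=T^{-\frac12}\Delta^{H-\frac12}.
\]
We write $\xi_n=O_P(\varepsilon_n)$ if $|\xi_n|\leq\varepsilon_nU_n$ with
$\lim_{M\to\infty}\limsup_n\sup_{\theta\in\Theta}\Prob_\theta(U_n>M)=0$.
\end{defi}

Under (HF), the horizon $T$ may be fixed or may tend to infinity at any speed. Every bounded
sequence of meshes with $\inf n\Delta_n>0$ has a subsequence of one of the two types.

The next proposition shows the mechanism behind our estimators: the noise can be rebuilt
from second differences, which a drift hardly affects.

\begin{prop}\label{rec}
Let $q\geq2$ and $H\in(\frac12,1)$. There are an integer $m$ and a polynomial $G$ in $m+1$
variables with the following property. Fix $t>0$, and put $\Delta=t2^{-j}$ and
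$\nabla_i^2f=f_{(i+2)\Delta}-2f_{(i+1)\Delta}+f_{i\Delta}$. Almost surely, for every
$D\in C^1([0,t])$,
\[
\Delta^H\sum_{i=0}^{2^j-m-2}
G\Big(\frac{\nabla_i^2(Z^{q,H}+D)}{\Delta^H},\dots,
\frac{\nabla_{i+m}^2(Z^{q,H}+D)}{\Delta^H}\Big)
\longrightarrow Z^{q,H}_t\qquad\text{as }j\to\infty .
\]
\end{prop}

Our main result concerns the estimator
$\widehat\theta_n=(\widehat q,\widehat H,\widehat\sigma,\widehat a,\widehat b)$ of
Definition \ref{defLF} under (LF) and of Definition \ref{defHF} under (HF).

\begin{theorem}\label{main}
Let $X$ be given by (\ref{model}), assume {\rm(LF)} or {\rm(HF)}, and let $n\to\infty$.
\begin{enumerate}
\item {\rm[Upper bound]} We have $\inf_{\Theta}\Prob_\theta(\widehat q=q)\to1$,
\[
|\widehat a-a|+|\widehat b-b|=O_P(r_n),\qquad
|\widehat H-H|+\frac{|\widehat\sigma-\sigma|}{1+|\log\Delta|}=O_P(n^{-\frac12}).
\]
\item {\rm[Fluctuations]} If $\Delta$ is fixed and $(H,\sigma,a,b)$ is interior to
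$\Theta_0$, then
$\sqrt n\,(\widehat H-H,\widehat\sigma-\sigma,\widehat a-a,\widehat b-b)$
converges in law to a centered Gaussian vector.
\item {\rm[Lower bound]} There is $c>0$ such that the following holds whenever
$(H,\sigma,a,b)$ is interior to $\Theta_0$ and $n$ is large. For every estimator
$\widetilde a$, even one that uses the values of $q,H,\sigma,b$,
\[
\max_{a'\in\{a,\,a+2cr_n\}}\Prob_{(q,H,\sigma,a',b)}\big(|\widetilde a-a'|\geq cr_n\big)
\geq\tfrac14 .
\]
The same is true with the roles of $a$ and $b$ exchanged.
\end{enumerate}
\end{theorem}

\begin{cor}\label{exact}
For every $T>0$ there is a Borel map $\Phi$ on $C([0,T])$ such that
$\Phi(X)=(q,H,\sigma,a,b)$ almost surely, for all $q\geq2$, $H\in(\frac12,1)$, $\sigma>0$,
$a>0$ and $b\in\R$.
\end{cor}

Thus, in the setting of \cite{NT}, the optimal error is zero at every finite horizon when
$q\geq2$. Even if one keeps only $X_0,X_1,X_2,\dots$, the two rates of \cite{NT} improve to
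$\sqrt T$. On a fixed interval the optimal rate is $n^{H-\frac12}$, whatever $q\geq2$ and
$H$. In every case $r_n$ is the error one would expect if the increments of the noise were
independent. The restriction $q\geq2$ is necessary: for $q=1$, different drifts give
equivalent laws on $C([0,T])$, by Girsanov's theorem \cite{DU}. Our results are about rates.
We do not claim efficient constants or a limit law under (HF), and the window length $m$
comes from a compactness argument.

Let us explain the idea. Formally, $dZ^{q,H}/dt$ is the $q$th Wick power of a Gaussian
noise. Up to an error $O_P(n^{-1/2})$, every empirical moment of the data is an affine
function of the \emph{same} finitely many random variables $\zeta_1,\dots,\zeta_K$, which
carry all the long memory. Expansions of this kind go back to \cite{DM,Taqqu,BM}, and were
applied to location estimators in \cite{Beran,KS}. The new point is that, for $q\geq2$, the
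$\zeta_k$ can be estimated along with the parameters and then subtracted. For the lower
bound we represent the score by Gaussian integration by parts, as Gobet \cite{Gobet} does
for diffusions. Regularity of the finite-dimensional laws of Hermite processes is studied in
\cite{LNNT,Mol}. Here we need a Fisher information bound that is linear in the dimension,
and we derive it from the locality of Wick powers.

Section 2 sets up the notation and proves two expansions for empirical means. Section 3
contains the key non-degeneracy lemma and the proof of Proposition \ref{rec}. Points 1 and 2
of Theorem \ref{main} and Corollary \ref{exact} are proved in Section 4, and point 3 in
Section 5.

\section{Preliminaries}

Constants $C,c>0$ are uniform in $\theta\in\Theta$ and in $n$. They may depend on the
sampling scheme and on the degrees, window lengths and orders of moments involved. We write
$\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\Av[F_i]=\frac1n\sum_{i=1}^nF_i$.

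\subsection{Multiple Wiener-It\^o integrals of measures}

Let $B$ be an isonormal process on $L^2(\R)$. We use the isometry, the product formula and
hypercontractivity as stated in \cite{NP}. Put
\[
\alpha=\frac{2(1-H)}q\in\Big(0,\frac1q\Big),\qquad
\varphi(t)=c_\alpha\,t_+^{-\frac{1+\alpha}2},
\]
with $c_\alpha$ chosen so that $\int\varphi(t-x)\varphi(t'-x)dx=|t-t'|^{-\alpha}$. For
finite signed measures on $\R^k$, set
\[
\langle\mu,\nu\rangle=\iint\prod_{j=1}^k|t_j-t_j'|^{-\alpha}\mu(dt)\nu(dt'),\qquad
\|\mu\|^2=\langle\mu,\mu\rangle .
\]
If $\en\mu<\infty$, the function $x\mapsto\int\prod_j\varphi(t_j-x_j)\mu(dt)$ has $L^2$ norm
$\|\mu\|$. We call $J_k(\mu)$ its multiple integral with respect to $B$; for $k=0$, measures
are numbers and $J_0$ is the identity. Then $\E[J_k(\mu)^2]\leq k!\|\mu\|^2$. For symmetric
measures, $\E[J_k(\mu)J_k(\nu)]=k!\langle\mu,\nu\rangle$ and
\begin{equation}\label{prod}
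J_k(\mu)J_l(\nu)=\sum_{r=0}^{k\wedge l}r!\binom kr\binom lr J_{k+l-2r}(\mu\otimes_r\nu).
\end{equation}
Here $\mu\otimes_r\nu$ is obtained from
$\prod_{j\leq r}|t_j-t'_j|^{-\alpha}\mu(dt)\nu(dt')$ by integrating out $t_j,t_j'$ for
$j\leq r$. By Cauchy-Schwarz, $\en{\mu\otimes_r\nu}\leq\en\mu\,\en\nu$.

For $p\in\mathbb Z^k$, let $\mu^p$ be the restriction of $\mu$ to the cell $p+[0,1)^k$. The
kernel is at least $1$ within a cell, so $|\mu^p|(\R^k)\leq\en{\mu^p}$. Define
\[
N(\mu)=\sum_{p\in\mathbb Z^k}(1+|p|)^{\frac12}\en{\mu^p}.
\]
Let $\mathcal P$ be the set of finite sums $F=\sum_kJ_k(\mu_k)$ with symmetric kernels
$\mu_k$ and $N(F):=\sum_kN(\mu_k)<\infty$. Applying the contraction bound cell by cell gives
$N(FF')\leq CN(F)N(F')$, so $\mathcal P$ is an algebra. The kernels are determined by $F$,
because $\|\mu\|^2$ is a multiple of
$\int|\widehat\mu(\omega)|^2\prod_j|\omega_j|^{\alpha-1}d\omega$. We may therefore set
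\[
\Lambda_k(F)=\mu_k(\R^k).
\]
Note that $\Lambda_0(F)=\E[F]$. Finally, $S_i$ denotes translation of time by $i$, acting on
functions, on measures (in all coordinates) and on random variables.

\subsection{Hermite processes and the sampled model}

The Wiener integral with respect to the two-sided Hermite process is \cite{MT}
\begin{equation}\label{Zf}
Z(f)=\int_\R f\,dZ^{q,H}=\kappa\,J_q\Big(\int_\R f(t)\,\delta_t^{\otimes q}\,dt\Big),
\qquad\kappa=\sqrt{H(2H-1)/q!}\,.
\end{equation}
It belongs to $\mathcal P$ when $f$ is bounded and decays exponentially. Put
\[
\gamma=a\Delta,\quad\rho=e^{-\gamma},\quad s=\sigma\Delta^H,\quad
h_\gamma(t)=e^{\gamma t}\1_{t<0},\quad e_\gamma(t)=e^{-\gamma(1-t)}\1_{[0,1)}(t).
\]
By self-similarity, the observations have the law of the sequence
\begin{equation}\label{AR}
x_0=0,\qquad x_{i+1}=b+\rho(x_i-b)+sY_i,\qquad Y_i=Z(S_ie_\gamma),
\end{equation}
with which we identify them. We have
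\begin{equation}\label{stat}
x_i=x_i^*-\rho^ix_0^*,\qquad\text{where }x_i^*=b+sZ(S_ih_\gamma).
\end{equation}
The law of $x_i^*$ depends on neither $i$ nor $\Delta$. Hence, writing $v_i=x_{i+1}-x_i$ and
using $(1-\rho)/s\leq C\Delta^{1-H}$,
\begin{equation}\label{mom}
\|x_i\|_p+\|v_i/s\|_p\leq C\qquad\text{for every }p<\infty .
\end{equation}

\subsection{Two expansions of empirical means}

Let $\lambda$ be Lebesgue measure on $[0,1)$, and set $\zeta_0=1$ and
$\zeta_k=\Av[S_iJ_k(\lambda^{\otimes k})]$ for $k\geq1$. We fix once and for all an integer
$K$ such that $(K+1-Q)\alpha>1$ on $\Theta$.

\begin{lemma}\label{red}
We have $\|\zeta_k\|_2\leq Cn^{-\alpha/2}$ for $k\geq1$. Let $K'\in\{K-q,K\}$ and
$F\in\mathcal P$. Then
\[
R_n(F):=\Av[S_iF]-\sum_{k=0}^{K'}\Lambda_k(F)\zeta_k\qquad\text{satisfies}\qquad
\|R_n(F)\|_2\leq CN(F)\,n^{-\frac12}.
\]
For fixed $F$, $\sqrt nR_n(F)$ converges in law to a centered Gaussian variable.
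\end{lemma}

\noindent{\it Proof}. We use the bound
$\|\sum_{i=1}^nS_i\mu\|^2\leq n\sum_{|j|<n}|\langle\mu,S_j\mu\rangle|$. Let $\mu$ be carried
by a cube of bounded side in $\R^k$, $k\geq1$. For large $|j|$, the kernel in
$\langle\mu,S_j\mu\rangle$ equals $|j|^{-k\alpha}(1+O(1/|j|))$; for the other $j$ we use
Cauchy-Schwarz. This gives the bound on $\zeta_k$, and also
\begin{equation}\label{short}
\sum_{j\in\mathbb Z}|\langle\mu,S_j\mu\rangle|\leq C\en\mu^2
\qquad\text{if }\mu(\R^k)=0\text{ or }k>K-q .
\end{equation}
Kernels of order $k>K'$ are handled by applying (\ref{short}) to each $\mu^p$. For
$1\leq k\leq K'$, let $\lambda^p$ be Lebesgue measure on the cell $p$, put
$m_p=\mu^p(\R^k)$, and write
\[
\mu-\mu(\R^k)\lambda^{\otimes k}=\sum_p(\mu^p-m_p\lambda^p)+\sum_pm_p(\lambda^p-\lambda^0).
\]
Bound (\ref{short}) applies to each term of the first sum. Next, $\lambda^p-\lambda^0$ is a
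sum of $k$ tensor products, each with one factor $S_{p_l}\lambda-\lambda$, the other factors
being translates of $\lambda$. The sequence $\Gamma(j)=\langle\lambda,S_j\lambda\rangle$ is
bounded and $\sum_j|\Gamma(j+1)-\Gamma(j)|<\infty$. So each such product $\nu$ satisfies
\[
\sum_j|\langle\nu,S_j\nu\rangle|\leq C\sum_j|2\Gamma(j)-\Gamma(j+p_l)-\Gamma(j-p_l)|
\leq C|p| .
\]
The triangle inequality now gives the bound on $R_n(F)$.

By this bound, it suffices to prove the central limit theorem for compactly supported
kernels. Then $R_n(F)=\Av[S_iF']$, where $F'$ is centered and each of its kernels satisfies
the hypothesis of (\ref{short}). Let $F'_M$ be obtained from $F'$ by replacing $\varphi$
with $\varphi_M=\varphi\,\chi(\cdot/M)$, where $\chi$ is smooth, $0\leq\chi\leq1$, $\chi=1$
on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Then $F'_M\to F'$ in $L^2(\Omega)$. For
$f,g\in\{\varphi,\varphi_M\}$, the function $t\mapsto\int f(t+x)g(x)dx$ is
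$O(|t|^{-\alpha})$ and its derivative is $O(|t|^{-\alpha-1})$, uniformly in $M$. As in
(\ref{short}), the covariances of $(S_i(F'-F'_M))_i$ are therefore dominated by a summable
sequence independent of $M$. Each of them tends to $0$, so
$\sup_n\|\sqrt n\,\Av[S_i(F'-F'_M)]\|_2\to0$. The stationary sequence $(S_iF'_M)_i$ is
finitely dependent, hence satisfies the central limit theorem \cite{HR}, and the claim
follows.\qed

At high frequency we shall multiply by the process itself, whose $N$-norm blows up as
$\Delta\to0$. The next lemma shows that nothing is lost if the other factor has short
memory.

\begin{lemma}\label{inst}
Let $\Delta\leq1$, and let $W=Z(g)$ with
$|g(t)|\leq C\Delta^He^{-c\Delta|t|}\1_{t\leq-1}$. Let $F=\sum_lJ_l(\mu_l)\in\mathcal P$,
with $\mu_l$ carried by $[0,m+2]^l$, $N(F)\leq C$ and $\Lambda_l(F)=0$ for $0\leq l\leq K$.
Then
\[
\Big\|\Av[S_i(WF)]-\sum_{k=0}^{K-q}\Lambda_k(WF)\zeta_k\Big\|_2\leq Cn^{-\frac12}.
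\]
Moreover, for $k\leq K-q$,
\begin{equation}\label{bias}
\Lambda_k(WF)=\kappa\sum_{\substack{r\geq1,\ l\\ q+l-2r=k}}r!\binom qr\binom lr
\int g(t)\int\Big(\prod_{j\leq r}|t-y_j|^{-\alpha}-|t|^{-r\alpha}\Big)\mu_l(dy)\,dt .
\end{equation}
\end{lemma}

\noindent{\it Proof}. Expand $WF$ by (\ref{prod}). In the contraction of index $(l,r)$,
replace $\prod_{j\leq r}|t-y_j|^{-\alpha}$ by $|t|^{-r\alpha}$. This splits it as
$\nu'+\nu''$, with
\[
\nu'=g_r\otimes\overline\mu,\qquad
g_r=\int g(t)|t|^{-r\alpha}\delta_t^{\otimes(q-r)}dt,
\]
where $\overline\mu$ is the marginal of $\mu_l$ on its last $l-r$ coordinates. Since $\mu_l$
has bounded support, the corresponding marginal of $|\mu_l|$ has norm at most
$C\en{\mu_l}$.

By scaling, and since $2H-2+q\alpha=0$,
\[
\|g_r\|^2\leq C\Delta^{2H}\iint e^{-c\Delta(|t|+|t'|)}|tt'|^{-r\alpha}
|t-t'|^{-(q-r)\alpha}dtdt'\leq C\Delta^{r\alpha}\leq C .
\]
The integral is finite because $q\alpha<1$ and $r\leq q$. If $l\leq K$, then $\overline\mu$
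has mass zero. If $l>K$, it has order $l-r>K-q$. In both cases (\ref{short}) gives
\[
\sum_j|\langle\nu',S_j\nu'\rangle|\leq\|g_r\|^2\sum_j|\langle\overline\mu,S_j\overline\mu\rangle|
\leq C .
\]
So $\nu'$ contributes $O(n^{-1/2})$ to the empirical mean. It contributes nothing to
$\Lambda_k(WF)$ for $k\leq K-q$, since either its mass is zero or its order is
$q+l-2r>K-q$. This proves (\ref{bias}).

Finally, the replacement creates an error of at most $C/|t|$, so
\[
N(\nu'')\leq C\Delta^H\sum_{j\geq1}e^{-c\Delta j}j^{-\frac12}\leq C\Delta^{H-\frac12}\leq C .
\]
Apply Lemma \ref{red} to the terms $\nu''$, with $K'=K-q$.\qed

\section{Proof of Proposition \ref{rec}}

\subsection{A non-degeneracy lemma}

We treat two families of kernels together:
\[
\psi_\gamma=S_1h_\gamma-h_\gamma\ \ (\gamma>0)\quad\text{in case (LF)},\qquad
\psi_\gamma=S_1e_\gamma-e_\gamma\ \ (\gamma\geq0)\quad\text{in case (HF)}.
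\]
In both cases $\int\psi_\gamma=0$ and $\int t\psi_\gamma(t)dt\neq0$. Given
$\vartheta=(q,H,s,\gamma)$ and a polynomial $P$ in finitely many variables, put
\[
u_i=sZ(S_i\psi_\gamma),\qquad\Lambda_k(P;\vartheta)=\Lambda_k\big(P(u_0,u_1,\dots)\big).
\]
By (\ref{prod}), the kernels of $P(u_0,u_1,\dots)$ are finite combinations of images, under
fixed coordinate maps, of densities of the form
\begin{equation}\label{diag}
(s\kappa)^d\prod_{j=1}^d\psi_\gamma(t_j-i_j)\prod_{j<j'}|t_j-t_{j'}|^{-\alpha n_{jj'}}.
\end{equation}
The contraction bound shows that these densities are locally bounded in $L^1(\R^d)$ when
$(H,s,\gamma)$ varies in a complex neighborhood of the real parameter set. They are thus
holomorphic with values in $L^1$. In particular, the kernels are smooth functions of
$(H,s,\gamma)$ in total variation norm, and $\Lambda_k(P;\cdot)$ is holomorphic.

Let $\mathcal K_q$ be $\{0,\dots,K\}$ if $q$ is odd, and the set of its even elements if $q$
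is even. For the remaining $k\leq K$, every $\Lambda_k$ that we consider vanishes by parity,
and we redefine $\zeta_k=0$. Let
\[
\mathcal Z_q(\varepsilon)=\big\{z\in\R^{K+1}:\ z_0=1,\ |z_k|\leq\varepsilon\text{ for }
k\geq1,\ z_k=0\text{ for }k\notin\mathcal K_q\big\}.
\]
Let $\bP$ be the vector of all monomials of degree at most $m$ in $u_0,\dots,u_m$, and set
\[
\Psi(\vartheta,z)=\sum_{k\in\mathcal K_q}z_k\Lambda_k(\bP;\vartheta).
\]
Below, $\partial$ ranges over $\partial_H,\partial_s,\partial_\gamma$ in case (LF), and over
$\partial_H,\partial_s$ in case (HF).

\begin{lemma}\label{rank}
Let $(q,H)$ range as in $\Theta$ and $s$ over a compact subset of $(0,\infty)$. In case
{\rm(LF)}, let $\gamma$ range over a compact subset of $(0,\infty)$. There exist $m\geq2$ and
$\varepsilon,\gamma_0,C>0$ such that the following holds, with
$\gamma=\gamma'\in[0,\gamma_0]$ in case {\rm(HF)}.
\begin{itemize}
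\item[{\rm(i)}] The vectors $\Lambda_k(\bP;\vartheta)$, $k\in\mathcal K_q$, and
$\partial\Lambda_0(\bP;\vartheta)$ are linearly independent.
\item[{\rm(ii)}] For $z\in\mathcal Z_q(\varepsilon)$ and $z'\in\mathcal Z_{q'}(\varepsilon)$,
\[
|\vartheta-\vartheta'|+|z-z'|\leq C\,|\Psi(\vartheta,z)-\Psi(\vartheta',z')| .
\]
\end{itemize}
\end{lemma}

\noindent{\it Proof}. In the first three steps, $P$ ranges over all polynomials, and
$\gamma=0$ in case (HF). Let $k_0=1$ if $q$ is odd and $k_0=2$ if $q$ is even.

\step{Step 1: the linear forms $\Lambda_{k_0}$ and $\partial\Lambda_0$ are independent}
By (\ref{prod}), for $1\leq l\leq q$,
\begin{equation}\label{two}
\Lambda_{2(q-l)}(u_0u_j)=s^2\kappa^2\,l!\binom ql^2
\iint\psi_\gamma(t)\psi_\gamma(t'-j)|t-t'|^{-l\alpha}dtdt' .
\end{equation}
This is positive when $j=0$. We have
$|\widehat{\psi_\gamma}(\omega)|^2=\Pi(\omega)/(\gamma^2+\omega^2)$, where
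$\Pi(\omega)=|1-e^{i\omega}|^2$ in case (LF) and $\Pi(\omega)=|1-e^{i\omega}|^4$ in case
(HF). So the sequence (\ref{two}) has spectral density
\begin{equation}\label{spec}
s^2c_l\,\Pi(\omega)\sum_{p\in\mathbb Z}
\frac{|\omega+2\pi p|^{l\alpha-1}}{\gamma^2+(\omega+2\pi p)^2},\qquad|\omega|<\pi,
\end{equation}
with $c_l>0$ a smooth function of $H$. The sum over $p\neq0$ is analytic near $\omega=0$,
and so are its derivatives in the parameters.

Suppose that a linear combination of $\Lambda_{k_0}$ and the $\partial\Lambda_0$ vanishes.
Evaluating it on all $u_0u_j$ and using (\ref{spec}) with $l=q$ and $l=q-1$, we find that
\[
|\omega|^{q\alpha-1}\Big(A_1+A_2\log|\omega|+\frac{A_3}{\gamma^2+\omega^2}
+A_4|\omega|^{-\alpha}\Big)
\]
extends analytically to $\omega=0$. Here $A_2$, $A_3$, $A_4$ are non-zero multiples of the
coefficients of $\partial_H\Lambda_0$, $\partial_\gamma\Lambda_0$, $\Lambda_2$, and $A_1$ is
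a non-zero multiple of the coefficient of $\partial_s\Lambda_0$ once $A_2=0$. The term $A_3$
is absent in case (HF), and $A_4$ is absent for odd $q$. As $0<q\alpha<1$, boundedness at
$0$ forces $A_4=A_2=0$. What remains is $|\omega|^{q\alpha-1}$ times an analytic function,
and the exponent is not an integer, so $A_1=A_3=0$.

This settles the case of even $q$. For odd $q\geq3$, we must still check that
$\Lambda_1\neq0$. Let $\mu_l$ be the kernels of $u_0^2$. By (\ref{prod}),
$\Lambda_1(u_0^2u_L)$ is a combination, with positive coefficients, of the two integrals
\[
\int\mu_l(dy)\int\psi_\gamma(t)\prod_{j\leq r}|L+t-y_j|^{-\alpha}dt,\qquad
(l,r)=(q-1,q-1)\text{ or }(q+1,q).
\]
The region where $|t|$ or $|y|$ exceeds $L/4$ contributes an exponentially small amount.
Elsewhere we expand in $t$ and use $\int\psi_\gamma=0$. As $L\to\infty$, the integral equals
\[
-r\alpha\,\Lambda_l(u_0^2)\Big(\int t\psi_\gamma(t)dt\Big)L^{-r\alpha-1}+O(L^{-r\alpha-2}).
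\]
Since $\Lambda_{q-1}(u_0^2)>0$ by (\ref{two}), and $q-1>0$, the first integral dominates.
Hence $\Lambda_1(u_0^2u_L)\neq0$ for large $L$.

\step{Step 2: the linear forms $\Lambda_k$, $k\in\mathcal K_q$, and $\partial\Lambda_0$ are
independent}
Take one indeterminate $y$, and one indeterminate $y_\partial$ for each $\partial$. Let
$\mathcal A$ be the algebra of polynomials in these indeterminates, modulo the monomials
$y^{|\mathcal K_q|}$, $yy_\partial$ and $y_\partial y_{\partial'}$. Put
\[
\mathcal J(P)=\sum_{k\in\mathcal K_q}\Lambda_k(P;\vartheta)\,y^{k/k_0}
+\sum_\partial\partial\Lambda_0(P;\vartheta)\,y_\partial\in\mathcal A .
\]
We must show that the linear map $\mathcal J$ is onto.

Let $P,P'$ be polynomials, and let $S_LP'$ be $P'$ with its variables shifted by $L$. Expand
$P\cdot S_LP'$ by (\ref{prod}). The terms with $r=0$ contribute
$\sum_l\Lambda_l(P)\Lambda_{k-l}(P')$ to $\Lambda_k$. The masses of the terms with $r\geq1$
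tend to $0$ as $L\to\infty$, by dominated convergence over pairs of cells. They are
holomorphic in the parameters and locally bounded uniformly in $L$, so their derivatives
tend to $0$ as well. Therefore
\[
\mathcal J(P\cdot S_LP')\longrightarrow\mathcal J(P)\mathcal J(P').
\]
The range of $\mathcal J$ is finite-dimensional, hence closed, so it is a subalgebra. It
contains $1$. By Step 1, it contains elements congruent to $y$ and to each $y_\partial$
modulo $y^2$. The powers of the first of these span the ideal generated by $y$, because $y$
is nilpotent. So the range is all of $\mathcal A$.

\step{Step 3: the moments $\Lambda_0(P;\vartheta)$ determine $\vartheta$}
They determine the spectral density (\ref{spec}) for $l=q$. Its non-analytic part at $0$
determines $q\alpha=2-2H$, and then the function $s^2/(\gamma^2+\omega^2)$. This gives $H$,
$s$ and $\gamma$. Next, $u_0^2$ has only kernels of even order, and $\Lambda_2(u_0^2)>0$ by
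(\ref{two}) with $l=q-1$. Hence
\[
{\rm Cov}(u_0^2,u_L^2)=\sum_{l\geq2}l!\langle\mu_l,S_L\mu_l\rangle
\sim2\Lambda_2(u_0^2)^2L^{-2\alpha}.
\]
This determines $\alpha$, and thus $q$.

\step{Step 4: compactness}
At each $\vartheta$, the independence in Step 2 is witnessed by finitely many monomials, and
it persists nearby. So (i) holds for $m$ large and, in case (HF), $\gamma_0$ small. The map
$\Lambda_0(\bP;\cdot)$ is then an immersion, so it separates distinct points that are closer
than some $\eta>0$. The other pairs of points form a compact set, and by Step 3 each of them
is separated by a monomial. After enlarging $m$, the map $\Lambda_0(\bP;\cdot)$ is injective
(at $\gamma=0$ in case (HF)).

If (ii) failed for all $\varepsilon,\gamma_0,C$, there would be sequences of distinct pairs
$(\vartheta,z)$, $(\vartheta',z')$ with $z,z'\to z^0:=(1,0,\dots,0)$, with
$\gamma=\gamma'\to0$ in case (HF), and along which the ratio of
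$|\Psi(\vartheta,z)-\Psi(\vartheta',z')|$ to $|\vartheta-\vartheta'|+|z-z'|$ tends to $0$.
By injectivity, along a subsequence, $\vartheta$ and $\vartheta'$ have the same limit
$\vartheta^0$. But $\Psi$ is $C^1$, and by (i) its differential at $(\vartheta^0,z^0)$ in
the free variables is injective. This is a contradiction.\qed

\subsection{Reconstruction of the noise}

Consider case (HF) with $s=1$, so that $u_i=Y_{i+1}-Y_i$. By Lemma \ref{rank}(i), for
$\gamma\in[0,\gamma_0]$ the linear system
\[
w\cdot\Lambda_k\big(\bP;(q,H,1,\gamma)\big)=\Lambda_k(Y_0),\qquad k\in\mathcal K_q,
\]
has full rank. Its solution $w$ of minimal norm is smooth in $(H,\gamma)$. Define
\begin{equation}\label{G}
G_{q,H,\gamma}=w\cdot\bP,\qquad F_i=Y_i-G_{q,H,\gamma}(u_i,\dots,u_{i+m})=S_iF_0 .
\end{equation}
The kernels of $F_0$ are carried by $[0,m+2]^l$, and $\Lambda_k(F_0)=0$ for all
$0\leq k\leq K$. Lemma \ref{red} gives
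\begin{equation}\label{Fsum}
\Big\|\sum_{i=1}^nF_i\Big\|_2\leq C\sqrt n\qquad\text{for all }n .
\end{equation}

We prove Proposition \ref{rec} with $G=G_{q,H,0}$. Suppose first that $D=0$. By
self-similarity and (\ref{Fsum}), the sum in the statement differs from
$Z^{q,H}_{t-(m+1)\Delta}$ by $O(\Delta^{H-1/2})$ in $L^2(\Omega)$. These errors are summable
in $j$, so the convergence is almost sure.

For general $D\in C^1$, we have $\Delta^{-H}\nabla_i^2D=o(\Delta^{1-H})$ uniformly in $i$.
Thus $D$ changes the sum by at most
\[
o(1)\,\Delta\sum_i\Big(1+\sum_{l=0}^m\big(\Delta^{-H}\nabla^2_{i+l}Z^{q,H}\big)^{2m}\Big).
\]
By Lemma \ref{red}, the factor multiplying $o(1)$ is within $O(\Delta^{\alpha/2})$ of a
constant in $L^2(\Omega)$. So it is almost surely bounded in $j$, on an event that does not
depend on $D$.\qed

\section{Proof of the upper bound and fluctuation parts in Theorem \ref{main}}

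Since $m$ is fixed, we may relabel the sample size and assume that $x_0,\dots,x_{n+m+2}$ are
available. A \emph{candidate} is a pair $(\theta',z')$ with $\theta'\in\Theta$ and
$z'\in\mathcal Z_{q'}(1/\log n)$. Primed letters such as $\gamma',\rho',s',\vartheta'$ are
computed from $\theta'$. Our contrasts are continuous on the compact set of candidates, and
we choose measurable minimizers. By Lemma \ref{red}, the pair $(\theta,\zeta)$, with
$\zeta=(\zeta_0,\dots,\zeta_K)$, is a candidate with probability tending to one.

\subsection{Low frequency}

Here $\psi_\gamma$, $m$ and $\Psi$ are those of case (LF), for ranges of $s$ and $\gamma$
that cover all $\theta\in\Theta$ and all $\Delta_n$.

\begin{defi}\label{defLF}
Let $(\widehat q,\widehat H,\widehat\sigma,\widehat a)$ and $\widehat z$ minimize the
Euclidean norm $|\Av[\bP(v_i,\dots,v_{i+m})]-\Psi(\vartheta',z')|$ over all candidates. Set
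\[
\widehat b=\Av[x_i]-\widehat s\,\widehat\kappa\,\widehat z_{\widehat q}/\widehat\gamma .
\]
\end{defi}

By (\ref{stat}), $\|v_i-u_i\|_p\leq C\rho^i$, and $\rho$ is bounded away from $1$. Also
$\Lambda_q(x_0^*)=s\kappa/\gamma$. With $K'=K$ in Lemma \ref{red}, we obtain
\begin{align}
\Av[\bP(v_i,\dots,v_{i+m})]&=\Psi(\vartheta,\zeta)+R_n(\bP)+O_P(n^{-1}),\label{L1}\\
\Av[x_i]&=b+s\kappa\zeta_q/\gamma+R_n(x_0^*)+O_P(n^{-1}).\label{L2}
\end{align}
By (\ref{L1}) and minimality,
$\Psi(\widehat\vartheta,\widehat z)-\Psi(\vartheta,\zeta)=O_P(n^{-1/2})$. Lemma
\ref{rank}(ii) gives $|\widehat\vartheta-\vartheta|+|\widehat z-\zeta|=O_P(n^{-1/2})$. In
particular $\widehat q=q$ with probability tending to one, and (\ref{L2}) gives
$\widehat b-b=O_P(n^{-1/2})$. This is point 1 under (LF).

Under the assumptions of point 2, the minimizer is interior with probability tending to one.
Let $\Xi$ be the Jacobian matrix of $\Psi$ at $(\vartheta,z^0)$ with respect to $H,s,\gamma$
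and the free coordinates of $z$. It is injective by Lemma \ref{rank}(i). Both
$(\widehat\vartheta,\widehat z)$ and $(\vartheta,\zeta)$ tend to $(\vartheta,z^0)$ in
probability. So the first-order condition, (\ref{L1}) and (\ref{L2}) yield, in these
coordinates,
\begin{align*}
(\widehat\vartheta-\vartheta,\widehat z-\zeta)
&=(\Xi^{\top}\Xi)^{-1}\Xi^{\top}R_n(\bP)+o_P(n^{-\frac12}),\\
\widehat b-b&=R_n(x_0^*)-\frac{s\kappa}{\gamma}(\widehat z_q-\zeta_q)+o_P(n^{-\frac12}).
\end{align*}
Since $R_n$ is linear, Lemma \ref{red}, the Cram\'er-Wold device and the delta method prove
point 2.

\subsection{High frequency}

Now $\psi_\gamma$, $m$ and $\Psi$ are those of case (HF), and $u_i=Y_{i+1}-Y_i$. For
$\gamma\in[0,1]$, the variance $\E[u_0^2]$ stays in an interval
$[c_-,c_+]\subset(0,\infty)$. We apply Lemma \ref{rank} with the scale ranging over
$[1/C_0,C_0]$, where $C_0=2\sqrt{c_+/c_-}$. We take $n$ so large that
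$a\Delta\leq\gamma_0\wedge1$ on $\Theta$ and $\Delta\leq\frac12$.

Let $W=x^*_{-1}-b=Z(sS_{-1}h_\gamma)$. With $F_0$ as in (\ref{G}), put
\[
\beta_k(q,H,\gamma)=s^{-1}\Lambda_k(WF_0),\qquad0\leq k\leq K-q .
\]
These numbers are given by (\ref{bias}) with $g(t)=e^{\gamma(t+1)}\1_{t<-1}$. The kernels of
$F_0$ are smooth in total variation, and $r\geq1$ in (\ref{bias}). So the inner integral
there and its first derivatives in $(H,\gamma)$ are $O(1/|t|)$. Consequently
\begin{equation}\label{beta}
|\beta_k|+|\partial_H\beta_k|\leq C(1+|\log\gamma|),\qquad
|\partial_\gamma\beta_k|\leq C/\gamma .
\end{equation}

\begin{defi}\label{defHF}
For a candidate $(\theta',z')$, form the residuals
\[
Y_i'=\frac{x_{i+1}-b'-\rho'(x_i-b')}{s'},\quad u_i'=Y'_{i+1}-Y'_i,\quad
F_i'=Y_i'-G_{q',H',\gamma'}(u_i',\dots,u'_{i+m}).
\]
The estimator $\widehat\theta_n$ is the first component of a candidate that minimizes
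\begin{align*}
\mathcal C_n(\theta',z')={}&\big|\Av[\bP(u_i',\dots,u'_{i+m})]
-\Psi\big((q',H',1,\gamma'),z'\big)\big|+\big|\Av[F_i']\big|\\
&+\Big|\Av[x_{i-1}F_i']-s'\sum_{k=0}^{K-q'}\beta_k(q',H',\gamma')z_k'\Big| .
\end{align*}
\end{defi}

\step{The contrast at the true value}
If $\theta'=\theta$, then $Y_i'=Y_i$, $u_i'=u_i$ and $F_i'=F_i$. The first two terms of
$\mathcal C_n(\theta,\zeta)$ are $O_P(n^{-1/2})$, by Lemma \ref{red} and (\ref{Fsum}). For
the third one, (\ref{stat}) gives
\[
\Av[x_{i-1}F_i]=b\,\Av[F_i]+\Av[S_i(WF_0)]-x_0^*\,\Av[\rho^{i-1}F_i].
\]
The first and last terms are $O_P(n^{-1/2})$, by (\ref{Fsum}) and summation by parts. Lemma
\ref{inst} handles the middle one. Thus $\mathcal C_n(\theta,\zeta)=O_P(n^{-1/2})$.

From now on $(\theta',z')$ is the minimizer, so that
$\mathcal C_n(\theta',z')=O_P(n^{-1/2})$ too. Set
\[
\tau=\frac{s'}s,\qquad d_0=\frac{b(1-\rho)-b'(1-\rho')}s,\qquad d_1=\frac{\rho-\rho'}s .
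\]
By (\ref{AR}),
\begin{equation}\label{res}
\tau Y_i'=Y_i+d_0+d_1x_i,\qquad\tau u_i'=u_i+(\rho-\rho')\,v_i/s .
\end{equation}

\step{The nuisance parameters}
We have $|\rho-\rho'|\leq\Delta|a-a'|\leq C\Delta$. So (\ref{res}), (\ref{mom}) and Lemma
\ref{red} give
\begin{equation}\label{H1}
\Av[\bP(\tau u_i',\dots,\tau u'_{i+m})]=\Psi\big((q,H,1,\gamma),\zeta\big)
+O_P\big(n^{-\frac12}+\Delta|a-a'|\big).
\end{equation}
Compare the coordinate $u_0^2$ of (\ref{H1}) with the same coordinate in
$\mathcal C_n(\theta',z')$. This shows that $\tau\in[1/C_0,C_0]$ with probability tending to
one. On that event, multiply each coordinate of degree $d$ in the first term of
$\mathcal C_n(\theta',z')$ by $\tau^d$. By homogeneity, the left side of (\ref{H1}) equals
$\Psi((q',H',\tau,\gamma'),z')+O_P(n^{-1/2})$. Replacing $\gamma'$ by $\gamma$ here costs at
most $C\Delta|a-a'|$. Lemma \ref{rank}(ii) now shows that $q'=q$ with probability tending to
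one, and that
\begin{equation}\label{eps}
\epsilon:=|H-H'|+|\tau-1|+|z'-\zeta|+\Delta|a-a'|
=O_P\big(n^{-\frac12}+\Delta|a-a'|\big).
\end{equation}
We work from now on with $q'=q$ and $\tau\in[1/C_0,C_0]$.

\step{The drift parameters}
The coefficients of $G_{q,H,\gamma}$ are Lipschitz in $(H,\gamma)$. So (\ref{res}) gives
\[
|\tau F_i'-F_i-d_0-d_1x_i|\leq C\epsilon\,U_i,\qquad
U_i=\sum_{j=i}^{i+m}\big(1+|u_j|+|v_j|/s\big)^m,
\]
and the moments of $U_i$ are bounded. Since $s\leq C\Delta^H$ and $\gamma,\gamma'$ are of
order $\Delta$, the bounds (\ref{beta}) give
\[
\Big|\tau s'\sum_k\beta_k(q,H',\gamma')z_k'-s\sum_k\beta_k(q,H,\gamma)\zeta_k\Big|
\leq C\big(\epsilon+\Delta^H|a-a'|\big).
\]
Now compare the last two terms of $\mathcal C_n(\theta',z')$, multiplied by $\tau$, with
those of $\mathcal C_n(\theta,\zeta)$. Using (\ref{eps}), we get
\begin{equation}\label{sys}
\begin{pmatrix}1&\Av[x_i]\\ \Av[x_{i-1}]&\Av[x_{i-1}x_i]\end{pmatrix}
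\begin{pmatrix}d_0\\d_1\end{pmatrix}=O_P\big(n^{-\frac12}+\Delta^H|a-a'|\big).
\end{equation}
By (\ref{mom}), the entries of this matrix are $O_P(1)$, and its determinant is
$V_n+O_P(\Delta^H)$, where
\[
V_n=\frac1{2n^2}\sum_{i,j=1}^n(x_i-x_j)^2 .
\]

We claim that $1/V_n=O_P(1)$. Let $T_0=\inf n\Delta_n$, and let $0\leq t'\leq t-T_0/4$. The
random part of $X_t-X_{t'}$ is $\sigma Z(f)$, where $f=e^{-a(t-\cdot)}$ on $(t-T_0/4,t)$.
Let $\chi\geq0$ be a fixed smooth bump function, translated so as to be supported in that
interval. By the Plancherel and Cauchy-Schwarz inequalities,
\[
\E[Z(f)^2]\geq c\int|\widehat f|^2|\omega|^{1-2H}d\omega
\geq c\,\frac{(\int f\chi)^2}{\int|\widehat\chi|^2|\omega|^{2H-1}d\omega}\geq c .
\]
A positive proportion of the pairs $(i,j)$ satisfy $|i-j|\Delta\geq T_0/4$, so
$\E[V_n]\geq c$. The Carbery-Wright inequality \cite{CW} states that
$\Prob(|V|\leq\eta\,\E|V|)\leq C_d\,\eta^{1/d}$ for every non-zero polynomial $V$ of degree
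at most $d$ in Gaussian variables. By approximation, it extends to the sum of the chaoses of
order at most $d$. Applied to $V_n$ with $d=2q$, it proves the claim.

Hence (\ref{sys}) gives $|d_0|+|d_1|=O_P(n^{-1/2}+\Delta^H|a-a'|)$. On the other hand,
$|d_1|\geq c\Delta^{1-H}|a-a'|$. Since $H>\frac12$, we have
$\Delta^H=o(\Delta^{1-H})$, and the term $\Delta^H|a-a'|$ can be absorbed. Therefore
\[
|a-a'|=O_P(r_n),\qquad|d_0|+|d_1|+\epsilon=O_P(n^{-\frac12}).
\]
Finally,
\[
(b-b')(1-\rho')=s(d_0+bd_1),\qquad\log(\sigma'/\sigma)=\log\tau-(H'-H)\log\Delta .
\]
These identities give the bounds on $b'-b$ and $\sigma'-\sigma$, and complete the proof of
point 1.\qed

\noindent{\it Proof of Corollary \ref{exact}}. Let $\Theta^{(j)}$ be sets as above that
increase to the whole parameter space, and take $\Delta_n=T/n$. By point 1, we can choose
$n_j$ such that the estimator $\widehat\theta^{(j)}$ built from $\Theta^{(j)}$ and $n_j$
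observations satisfies
\[
\sup_{\Theta^{(j)}}\Prob_\theta\big(|\widehat\theta^{(j)}-\theta|>1/j\big)\leq2^{-j}.
\]
Put $\Phi=\lim_j\widehat\theta^{(j)}$ where the limit exists, and $\Phi=0$ elsewhere. The
Borel-Cantelli lemma concludes.\qed

\section{Proof of the lower bound part in Theorem \ref{main}}

\begin{prop}\label{TV}
Let $\theta,\theta'\in\Theta$ have the same $q,H,\sigma$, and let $\Delta$ be bounded. The
total variation distance between the laws of $(x_1,\dots,x_n)$ under $\theta$ and $\theta'$
is at most $C\sqrt n\,\Delta^{1-H}(|a-a'|+|b-b'|)$.
\end{prop}

Point 3 follows at once. Choose $c$ so that the distance between the two laws in point 3 is
at most $\frac12$; both parameters lie in $\Theta$ for large $n$, since $r_n\to0$. The
events $\{|\widetilde a-a|<cr_n\}$ and $\{|\widetilde a-a-2cr_n|<cr_n\}$ are disjoint, so
the two error probabilities add up to at least $\frac12$. The argument for $b$ is the same.

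\medskip\noindent{\it Proof of Proposition \ref{TV}}.

\step{Step 1: Gaussian coordinates that move only one innovation}
Let $\ell=9(q-1)$. Choose non-zero, non-negative functions
$\chi_1,\dots,\chi_\ell\in C_c^\infty((0,1))$ with disjoint supports. For $0\leq i<n$, put
$\chi_{ij}=S_i\chi_j$. The convolution of $\varphi$ with $t_+^{(\alpha-1)/2}$ is constant on
$(0,\infty)$. So a fixed multiple $g_{ij}$ of $t_+^{(\alpha-1)/2}*\chi_{ij}'$ satisfies
$\varphi*g_{ij}=\chi_{ij}$. It lies in $L^2(\R)$, because $\int\chi_{ij}'=0$. For real
numbers $c_{ij}$,
\[
\Big\|\sum c_{ij}g_{ij}\Big\|^2_{L^2}
\leq C\int|\omega|^{1-\alpha}\Big|\sum c_{ij}\widehat\chi_{ij}\Big|^2d\omega
\leq C\Big\|\sum c_{ij}\chi_{ij}\Big\|^2_{W^{1,2}}\leq C\sum c_{ij}^2 ,
\]
since the supports are disjoint. Hence there is $\varepsilon>0$, independent of $n$, such
that the operator ${\rm Id}-\varepsilon^2\sum g_{ij}\otimes g_{ij}$ is non-negative. Let
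$U$ be its square root. We can then realize $B$ as
\[
B(f)=\widetilde B(Uf)+\varepsilon\sum_{i,j}\xi_{ij}\langle g_{ij},f\rangle_{L^2},
\]
where $\widetilde B$ is isonormal and the $\xi_{ij}$ are independent standard Gaussian
variables, independent of $\widetilde B$.

Given $\widetilde B$, a multiple integral is a polynomial in the $\xi_{ij}$. Its derivative
in $\xi_{ij}$ is $\varepsilon$ times its Malliavin derivative in the direction $g_{ij}$.
Thus, for $1\leq k\leq q$ and $f$ bounded with compact support,
\begin{equation}\label{der}
\frac{\partial}{\partial\xi_{ij}}J_k\Big(\int f(t)\delta_t^{\otimes k}dt\Big)
=\varepsilon k\,J_{k-1}\Big(\int f(t)\chi_{ij}(t)\delta_t^{\otimes(k-1)}dt\Big).
\end{equation}
As the supports of the $\chi_{ij}$ are disjoint, all mixed derivatives vanish. Moreover,
$Y_i$ involves only the block $\xi_i=(\xi_{i1},\dots,\xi_{i\ell})$. So
\[
Y_i=p_{i0}+\sum_{j=1}^\ell p_{ij}(\xi_{ij}),
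\]
where $p_{i0}$ and the polynomials $p_{ij}$ are $\widetilde B$-measurable. Each $p_{ij}$ has
degree $q$, and its leading coefficient is the \emph{deterministic} number
$\kappa\varepsilon^q\int e_\gamma\chi_j^q\geq c$.

Let $\nabla_i$ be the gradient in $\xi_i$. By (\ref{der}) and hypercontractivity,
$\nabla_iY_i$, $\nabla_i^2Y_i$, $\partial_\gamma Y_i$ and $\nabla_i\partial_\gamma Y_i$ have
bounded moments of all orders. Furthermore, $|p_{ij}'(x)|\leq\eta$ forces $x$ to lie within
$C\eta^{1/(q-1)}$ of one of the $q-1$ complex roots of $p_{ij}'$. By conditional
independence,
\begin{equation}\label{neg}
\Prob(|\nabla_iY_i|\leq\eta)\leq C\eta^{\ell/(q-1)}=C\eta^9,\qquad\text{so that}\qquad
\E\big[|\nabla_iY_i|^{-8}\big]\leq C .
\end{equation}

\step{Step 2: the score}
Move $(a,b)$ along a segment at unit speed, and let a dot denote the derivative along it. By
(\ref{AR}),
\[
\dot x_{i+1}=\rho\,\dot x_i+sT_i,\qquad
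T_i=\frac{\dot\rho\,(x_i-b)+(1-\rho)\dot b}s+\dot\gamma\,\partial_\gamma Y_i .
\]
The variable $x_i$ does not depend on $\xi_i$, and $\dot\rho$, $1-\rho$, $\dot\gamma$ are
$O(\Delta)$. By (\ref{mom}), $\|T_i\|_p+\|\nabla_iT_i\|_p\leq C\Delta^{1-H}$. Define
\[
w_i=T_i\,\frac{\nabla_iY_i}{|\nabla_iY_i|^2},\qquad
M_i=\xi_i\cdot w_i-{\rm div}_{\xi_i}w_i .
\]
For $1\leq l\leq n$ we have
\[
\sum_iw_i\cdot\nabla_ix_l=\sum_{i<l}\rho^{l-1-i}sT_i=\dot x_l .
\]
Let $f$ be bounded and $C^1$ with bounded gradient, and write $x=(x_1,\dots,x_n)$. Gaussian
integration by parts gives
\begin{equation}\label{ibp}
\E\big[\nabla f(x)\cdot\dot x\big]=\sum_i\E\big[w_i\cdot\nabla_i(f(x))\big]
=\E\Big[f(x)\sum_{i=0}^{n-1}M_i\Big].
\end{equation}
To justify this, replace $|\nabla_iY_i|^2$ by $|\nabla_iY_i|^2+\eta$ in $w_i$ and let
$\eta\to0$. Uniformly in $\eta$,
\[
|M_i|\leq C\,\frac{|T_i||\xi_i|+|\nabla_iT_i|}{|\nabla_iY_i|}
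+C\,\frac{|T_i||\nabla_i^2Y_i|}{|\nabla_iY_i|^2}.
\]
By H\"older's inequality and (\ref{neg}), the right side has $L^2$ norm at most
$C\Delta^{1-H}$, so dominated convergence applies.

The variable $M_i$ is a function of $\widetilde B,\xi_0,\dots,\xi_i$. By the same
integration by parts, it is centered given $\widetilde B,\xi_0,\dots,\xi_{i-1}$. So the
$M_i$ are orthogonal, and $\|\sum_iM_i\|_2\leq C\sqrt n\,\Delta^{1-H}$. By (\ref{ibp}), the
derivative of $\E[f(x)]$ along the segment is at most
$C\|f\|_\infty\sqrt n\,\Delta^{1-H}$ in absolute value. Integrating along the segment and
taking the supremum over $f$ with $\|f\|_\infty\leq1$ proves the proposition.\qed

\end{document}
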